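\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{url}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HH{\mathcal{H}}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\gen}[1]{\left\langle #1 \right\rangle}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\title{Homeomorphisms of the disk and unique products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the group of homeomorphisms of the $2$-disk that fix the boundary
pointwise does not have the unique product property. This answers a question
from Navas's 2018 ICM problem list and strengthens Hyde's theorem that the group
is not left-orderable. The proof uses an obstruction to unique products that
resembles a case of Levine and Lewallen's sign obstruction to left-orderability.
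\end{abstract}

\maketitle

\section{Introduction}

The countable groups of homeomorphisms of an interval that fix its endpoints
have a simple algebraic description: they are the countable groups that admit a
total order invariant under left multiplication. One dimension higher, the
corresponding object is the group
\[
\HH = \Homeo(D^2, \partial D^2)
\]
of homeomorphisms of the closed disk that restrict to the identity on the
boundary. A theorem of Ker\'ekj\'art\'o (see \cite{ConstantinKolev}) implies that
$\HH$ is torsion-free, and one would like to know how much more of the
one-dimensional theory survives. This paper concerns one of the weakest
algebraic consequences of orderability.

A group $G$ has the \emph{unique product property} if, for any two finite
nonempty subsets $A, B \subset G$, some element of $AB$ can be written in exactly
one way as $\alpha\beta$ with $\alpha \in A$ and $\beta \in B$. The interest of
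this condition comes from group rings: if $G$ satisfies it, then the group ring
of $G$ over any field has no zero divisors and only trivial units. There are
implications
\[
\text{left-orderable} \;\Rightarrow\; \text{diffuse} \;\Rightarrow\;
\text{unique products} \;\Rightarrow\; \text{torsion-free},
\]
where diffuseness is a convexity condition due to Bowditch \cite{Bowditch}; see
\cite{KionkeRaimbault}. The first torsion-free groups without unique products
were built by Rips and Segev \cite{RipsSegev} using small cancellation theory.
Promislow \cite{Promislow} then found a crystallographic example, in whose group
ring Gardam \cite{Gardam} later discovered a nontrivial unit. For more recent
examples, see \cite{BengiWise, Dietrich, LeeMiasnikov, Steenbock}.

Under mild regularity assumptions, the disk behaves like the interval. The
subgroups of $\HH$ consisting of piecewise linear maps and of $C^1$
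diffeomorphisms of the closed disk are both left-orderable; see Calegari and
Rolfsen \cite{CalegariRolfsen} and, for the result behind the $C^1$ case,
Thurston \cite{Thurston}. Calegari asked whether $\HH$ itself is left-orderable.
When Navas included this problem in his ICM list \cite[Question 9]{Navas}, he
pointed out that the following question was open as well:

\begin{question} \label{q:main}
Does $\HH$ have the unique product property?
\end{question}

Hyde \cite{Hyde} solved Calegari's problem by showing that $\HH$ is not
left-orderable, and Triestino \cite{Triestino} gave a dynamical account of his
example. This does not decide Question \ref{q:main}, since Dunfield
\cite[Appendix]{KionkeRaimbault} has exhibited a group that has unique products
but no left-ordering. To our knowledge, the question has remained open. We
answer it in the negative:

\begin{theorem} \label{thm:main}
The group $\HH$ does not have the unique product property. More precisely, $\HH$
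contains a nontrivial two-generator subgroup $G$, acting by $C^\infty$
diffeomorphisms on the open disk, such that no nontrivial quotient of $G$ has the
unique product property.
\end{theorem}

In particular, $\HH$ is not diffuse, and we recover Hyde's theorem. By the $C^1$
result quoted above, the smoothness of $G$ cannot be extended up to the boundary.

Our obstruction to unique products resembles the argument by which Levine and Lewallen
\cite{LevineLewallen} proved that strong L-spaces have non-left-orderable
fundamental groups. They record the signs with which the generators of a
presentation occur in its relators, and they rule out orderings when the terms in
the formal determinant of this sign matrix cannot cancel. We show that, for one
family of two-generator presentations satisfying their condition, the same signs
produce explicit finite sets with no unique product. These sets are unions of
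segments in cosets of a cyclic subgroup, as in \cite{RipsSegev}. However, they
require only two relations, one of which may be \emph{any} positive word. This
leaves enough freedom to solve the relations in $\HH$.

The solution uses several familiar devices. As in \cite{Hyde, Triestino}, we work
with maps of the plane that preserve the horizontal or the vertical lines, and we
pass to the disk by a radial compactification. The positive relation comes from
the distortion of the center of the Heisenberg group; for distortion in
homeomorphism groups generally, see Calegari and Freedman
\cite{CalegariFreedman}. To work with only two generators, we use a commutator
trick in the spirit of B.~H. and H.~Neumann \cite{Neumann}.

The phenomenon occurs in every dimension above one, and it can be made to persist
in subgroups of finite index:

\begin{theorem} \label{thm:virtual}
Let $M$ be a nonempty manifold of dimension at least $2$. The group of compactly
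supported homeomorphisms of $M$ contains a finitely generated, torsion-free
subgroup none of whose finite-index subgroups has the unique product property.
\end{theorem}

This follows from Theorem \ref{thm:main} by the infinite repetition trick used by
Mather \cite{Mather}. We do not know whether the group rings of $\HH$ over fields
contain nontrivial units or zero divisors; Theorem \ref{thm:main} shows only that
the standard way of excluding them is unavailable. Nor do we know whether the
area-preserving subgroup of $\HH$ has unique products.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:virtual}}

We begin with the obstruction to unique products. A word is \emph{positive} if it
is nonempty and contains no inverses of generators. Consider a presentation
\[
\gen{a, b \mid a^m b^{-n}, \; w(a,b)},
\]
where $m, n \ge 2$ and $w$ is a positive word involving both letters. With rows
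indexed by generators and columns by relators, its sign matrix is
\[
\begin{pmatrix} + & + \\ - & + \end{pmatrix}.
\]
Both terms of the formal determinant are positive, so the group is not
left-orderable by \cite[Lemma 2]{LevineLewallen}. Indeed, in a left-ordering the
first relator would give $a$ and $b$ the same sign, and the second would then
trace out a closed loop that always moves in one direction. In the next lemma, we
use this loop to join finitely many segments so that no endpoint is left exposed.

\begin{lemma} \label{lemma:notUP}
Let $G$ be a group containing elements $a$ and $b$, not both trivial, such that
\[
a^m = b^n \qquad \text{and} \qquad w(a,b) = 1
\]
for some integers $m, n \ge 2$ and some positive word $w$. Then $G$ does not have
the unique product property.
\end{lemma}

\begin{proof}
If $G$ has a nontrivial finite subgroup, we take both $A$ and $B$ to be that
subgroup. So assume that $G$ is torsion-free; then $a$ and $b$ both have infinite
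order. They do not commute, for otherwise $w(a,b) = a^i b^j$ with $i, j \ge 0$ and
$i + j > 0$, and hence $w(a,b)^n = a^{in+jm} \ne 1$. In particular
$a \notin \gen{b}$, so the $2n$ listed elements of the set
\[
B = \{ a^\epsilon b^j \mid \epsilon \in \{0,1\}, \ 0 \le j \le n-1 \}
\]
are distinct.

Since $a$ has infinite order, $w$ involves $b$. After a cyclic permutation, the
second relation therefore reads
\[
b a^{k_1} \, b a^{k_2} \cdots b a^{k_r} = 1,
\qquad r \ge 1, \quad k_1, \dots, k_r \ge 0.
\]
Put $t_i = b a^{k_1} \cdots b a^{k_i}$. The relation allows us to take indices
modulo $r$, so that $t_{i+1} = t_i b a^{k_{i+1}}$ for every $i$. Let
$\ell_i = k_i + m$, and define
\[
S_i = \{ t_i a^{-h} \mid 0 \le h \le \ell_i \}, \qquad
A = \{ t_i a^{-h} \mid 1 \le i \le r, \ 1 \le h \le \ell_i \}.
\]
Thus $S_1 \cup \dots \cup S_r = A \cup Aa$; we call this set $S$. The two
endpoints of the segment $S_i$ are $t_i$ and
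\[
s_i = t_i a^{-\ell_i} = t_{i-1} b a^{-m} = t_{i-1} b^{1-n}.
\]
The following four elements all belong to $S$:
\begin{equation} \label{eq:ends}
\begin{aligned}
t_i b &= t_{i+1} a^{-k_{i+1}}, &\qquad t_i b^{1-n} &= s_{i+1}, \\
s_i b^{-1} &= t_{i-1} a^{-m}, &\qquad s_i b^{n-1} &= t_{i-1}.
\end{aligned}
\end{equation}

Now take any $\alpha \in A$ and $\beta = a^\epsilon b^j \in B$. Write
$\alpha\beta = x b^j$, where $x = \alpha a^\epsilon$ lies in some $S_i$. If $x$ is
not an endpoint of $S_i$, then $x$ and $xa^{-1}$ both lie in $A$, and
\[
\alpha\beta = x \cdot b^j = (x a^{-1}) \cdot (a b^j)
\]
gives two different factorizations. If $x$ is an endpoint, we use one of the
identities
\[
t_i b^j = \begin{cases}
 (t_i b) \, b^{j-1} & \text{if } j \ge 1, \\
 (t_i b^{1-n}) \, b^{n-1} & \text{if } j = 0,
\end{cases}
\]
\[
s_i b^j = \begin{cases}
 (s_i b^{-1}) \, b^{j+1} & \text{if } j \le n-2, \\
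 (s_i b^{n-1}) \, b^{0} & \text{if } j = n-1.
\end{cases}
\]
By \eqref{eq:ends}, in each case we obtain $\alpha\beta = x' b^{j'}$ with
$x' \in S$, $0 \le j' \le n-1$, and $j' \ne j$. Write $x' = \alpha' a^{\epsilon'}$
with $\alpha' \in A$ and $\epsilon' \in \{0,1\}$. Then
$\alpha\beta = \alpha' \cdot (a^{\epsilon'} b^{j'})$ is a second factorization,
because $a^{\epsilon'} b^{j'} \ne \beta$. Hence $AB$ contains no unique product.
\end{proof}

The unique product property is sometimes stated with $A = B$, as it is in
\cite{Navas}. This makes no difference. If $AB$ contains no unique product, then
neither does $CC$ for $C = BA$, since in a product $(\beta\alpha)(\beta'\alpha')$
we may refactor the middle part $\alpha\beta'$.

We shall first solve the relations of Lemma \ref{lemma:notUP} in the
diffeomorphism group of the plane. Products of maps denote composition, and
$[f,g] = f g f^{-1} g^{-1}$. Define
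\[
\tau(x,y) = (x+1, y), \qquad v(x,y) = (x, y+1), \qquad u(x,y) = (x+y, y).
\]
These satisfy the Heisenberg relations: $\tau$ commutes with $u$ and $v$, and
\begin{equation} \label{eq:heisenberg}
u^N v u^{-N} = \tau^N v \qquad \text{for all } N \in \Z.
\end{equation}
The main step is to hide the vertical translation $v$ inside a root of a
horizontal translation.

\begin{lemma} \label{lemma:root}
For every integer $p \ge 35$, there is a $C^\infty$ diffeomorphism of $\R^2$ of
the form
\[
f_p(x,y) = (x, \, \sigma(x) y + t(x)), \qquad
\tfrac12 \le \sigma(x) \le 2, \quad \abs{t(x)} \le 1,
\]
with the following properties:
\begin{enumerate}
\item $(\tau f_p)^p = \tau^p$.
\item The group generated by $\tau$ and $f_p$ contains $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose smooth functions $\rho, \chi \colon \R \to [0,1]$ such that $\rho$ is
supported in $[-2,2]$ and equals $1$ on $[-1,1]$, while $\chi$ is supported in
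$[-1,1]$ and satisfies
\[
\sum_{k \in \Z} \chi(x+k) = 1 \qquad \text{for all } x \in \R.
\]
For $x \in \R$, let $D(x)$ and $E(x)$ be the affine maps of the line given by
\[
D(x) \colon y \mapsto 2^{\rho(x)} y, \qquad E(x) \colon y \mapsto y + \chi(x).
\]
For $x \in [-2, p-2)$, set
\[
\Phi(x) = \begin{cases}
 D(x) & \text{if } x \in [-2,2], \\
 D(x-5)^{-1} & \text{if } x \in [3,7], \\
 E(x-10) & \text{if } x \in [9,11], \\
 E(x-20)^{-1} & \text{if } x \in [19,21], \\
 \operatorname{id} & \text{otherwise},
\end{cases}
\]
and extend $\Phi$ to $\R$ with period $p$. Then $f_p(x,y) = (x, \Phi(x)(y))$ is a
diffeomorphism of the required form.

To prove (1), note that $(\tau f_p)^p(x,y) = (x+p, \Pi(x)(y))$, where
\[
\Pi(x) = \Phi(x+p-1) \cdots \Phi(x+1) \, \Phi(x).
\]
By periodicity, $\Pi(x+1)$ is conjugate to $\Pi(x)$, so it suffices to show that
$\Pi(x)$ is the identity when $x \in [-2,-1)$. In that case $x, x+1, \dots, x+p-1$
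are precisely the points of $x + \Z$ in $[-2, p-2)$. Let
$c = \sum_{k \in \Z} \rho(x+k)$. Read from right to left, the factors of $\Pi(x)$
coming from the four intervals in the definition of $\Phi$ compose to give
multiplication by $2^{c}$, multiplication by $2^{-c}$, translation by $1$, and
translation by $-1$, in that order. Thus $\Pi(x) = \operatorname{id}$.

\begin{figure}
\[
\begin{array}{c|ccccccc}
\text{$x$ near} & 0 & 5 & 10 & 15 & 20 & 25 & 30 \\ \hline
\rule{0pt}{3ex}\Phi(x) & D & D^{-1} & \boxed{E} & & E^{-1} & & \\[1ex]
\Phi(x-10) & & & \boxed{D} & D^{-1} & E & & E^{-1}
\end{array}
\]
\caption{One period of $\Phi$ and of its translate in the proof of Lemma
\ref{lemma:root}. Blank entries are the identity. The two rows commute except in
the boxed column.} \label{fig:overlap}
\end{figure}

To prove (2), consider the commutator $g = [\tau^{10} f_p \tau^{-10}, f_p]$. It
preserves the vertical line over $x$ and acts on it by $[\Phi(x-10), \Phi(x)]$.
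Since $p \ge 35$, for $x \in [-2,p-2)$ the map $\Phi(x-10)$ is the identity unless
$x$ lies in
\[
[8,12] \cup [13,17] \cup [19,21] \cup [29,31].
\]
Hence $\Phi(x-10)$ and $\Phi(x)$ can both be nontrivial only for $x \in [9,11]$ or
$x \in [19,21]$; see Figure \ref{fig:overlap}. On $[19,21]$ they are both
translations, so they commute. On $[9,11]$, the map $\Phi(x-10)$ is multiplication
by $2$ and $\Phi(x)$ is translation by $\chi(x-10)$, so their commutator is
translation by $2\chi(x-10) - \chi(x-10)$. It follows that, on the whole plane,
\[
g(x,y) = \Big( x, \; y + \sum_{j \in \Z} \chi(x - 10 + jp) \Big).
\]
Because the integer translates of $\chi$ sum to $1$, we conclude that
\[
\prod_{k=0}^{p-1} \tau^k g \tau^{-k} = v. \qedhere
\]
\end{proof}

We now take two such roots of coprime orders and shear one of them. The point is
that the shear changes the value of a certain word in the two roots, while the
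word itself stays the same.

\begin{lemma} \label{lemma:relations}
The group generated by $\tau$, $u$, $f_{35}$, and $f_{36}$ contains nontrivial
elements $a$ and $b$ such that $a^{1260} = b^{1260}$ and $w(a,b) = 1$ for some
positive word $w$.
\end{lemma}

\begin{proof}
Let $a = \tau f_{35}$, and for $N \in \Z$, let $b_N = u^N (\tau f_{36}) u^{-N}$.
Since $u$ commutes with $\tau$, Lemma \ref{lemma:root}(1) gives
\[
a^{35} = \tau^{35} \qquad \text{and} \qquad b_N^{36} = \tau^{36}.
\]
In particular, $a$ and $b_N$ are nontrivial. Setting $n = 35 \cdot 36 = 1260$, we
have
\begin{equation} \label{eq:powers}
a^n = b_N^n = \tau^n \qquad \text{and} \qquad \tau = b_N^{36} a^{-35}
\end{equation}
for every $N$.

By Lemma \ref{lemma:root}(2), there are words $W_1$ and $W_2$ such that
$v = W_1(\tau, a)$ and $v = W_2(\tau, b_0)$. Conjugating the second equation by
$u^N$ and applying \eqref{eq:heisenberg}, we obtain $\tau^N v = W_2(\tau, b_N)$.
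Define a word in two letters $\mathsf{a}$ and $\mathsf{b}$ by
\[
W(\mathsf{a}, \mathsf{b}) =
W_2(\mathsf{b}^{36} \mathsf{a}^{-35}, \mathsf{b}) \,
W_1(\mathsf{b}^{36} \mathsf{a}^{-35}, \mathsf{a})^{-1}.
\]
This word does not depend on $N$, and by \eqref{eq:powers} it satisfies
\[
W(a, b_N) = \tau^N \qquad \text{for all } N \in \Z.
\]
Taking $N = 1$ shows that $W$ is nonempty.

Let $k$ be the total number of occurrences of $\mathsf{a}^{-1}$ and
$\mathsf{b}^{-1}$ in $W$. Form a positive word $w$ from $W$ by replacing each
$\mathsf{a}^{-1}$ with $\mathsf{a}^{n-1}$ and each $\mathsf{b}^{-1}$ with
$\mathsf{b}^{n-1}$. By \eqref{eq:powers}, the element $\tau^n$ commutes with $a$
and $b_N$, and each replacement multiplies the value of the word by $\tau^n$.
Therefore
\[
w(a, b_N) = \tau^{N + nk} \qquad \text{for all } N \in \Z,
\]
and we may take $b = b_{-nk}$.
\end{proof}

It remains to move these maps from the plane to the disk. The maps $u$ and $f_p$
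displace points by unbounded amounts, but a change of coordinates corrects this.

\begin{lemma} \label{lemma:disk}
There is a diffeomorphism from $\R^2$ onto the open unit disk that conjugates
each of the maps $\tau$, $u$, and $f_p$ to the restriction of an element of
$\HH$.
\end{lemma}

\begin{proof}
Introduce global smooth coordinates $(X,Y)$ on $\R^2$ by
\[
x = \sinh X \cosh Y, \qquad y = \sinh Y,
\]
so that $Y = \arsinh y$ and $X = \arsinh(x / \cosh Y)$. For $\kappa > 0$ and
$s, t \in \R$, we have
\begin{equation} \label{eq:arsinh}
\abs{\arsinh(\kappa s + t) - \arsinh s} \le \abs{\log \kappa} + \abs{t},
\end{equation}
because the functions $s \mapsto \arsinh s$ and
$\lambda \mapsto \arsinh(e^\lambda s)$ are both $1$-Lipschitz.

The maps $\tau$ and $u$ preserve $Y$. They change $x / \cosh Y$ by $1/\cosh Y$ and
by $\tanh Y$, respectively, so they change $X$ by at most $1$. By
\eqref{eq:arsinh}, the map $f_p$ changes $Y$ by at most $1 + \log 2 < 2$. It
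preserves $x$, and $\log \cosh$ is $1$-Lipschitz, so it multiplies $x / \cosh Y$
by a factor $\kappa$ with $\abs{\log \kappa} \le 2$. By \eqref{eq:arsinh} again,
it changes $X$ by at most $2$. Thus each of our maps, and hence also its inverse,
moves the point $P = (X,Y)$ a Euclidean distance of at most $3$.

Now consider the diffeomorphism $\varphi(P) = P / \sqrt{1 + \abs{P}^2}$ from the
$(X,Y)$-plane onto the open unit disk. Its derivative at $P$ has norm
$(1 + \abs{P}^2)^{-1/2}$. If $h$ is one of our maps or its inverse, it follows
that $\abs{\varphi(h(P)) - \varphi(P)} \to 0$ as $\abs{P} \to \infty$. Hence
$\varphi h \varphi^{-1}$ extends continuously to the closed disk by the identity
on the boundary. The extensions for $h$ and $h^{-1}$ are inverse to each other, so
they lie in $\HH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be the group generated by the elements $a$ and $b$ of Lemma
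\ref{lemma:relations}. By Lemma \ref{lemma:disk}, we may regard $G$ as a subgroup
of $\HH$ acting by $C^\infty$ diffeomorphisms on the open disk. In any nontrivial
quotient of $G$, the images of $a$ and $b$ are not both trivial and satisfy the
relations of Lemma \ref{lemma:notUP}, so that quotient does not have the unique
product property. This applies in particular to $G$ itself. Since the property
passes to subgroups, it fails for $\HH$.
\end{proof}

Lastly, we deduce Theorem \ref{thm:virtual}. Let $\Homeo_c(\R^d)$ denote the group
of compactly supported homeomorphisms of $\R^d$. It is torsion-free, by Newman's
theorem \cite{Newman} that a periodic homeomorphism of a connected manifold which
fixes a nonempty open set pointwise is the identity.

\begin{proof}[Proof of Theorem \ref{thm:virtual}]
Let $d = \dim M$. By working in a chart, we may assume that $M = \R^d$. The group
$G = \gen{a,b}$ of Theorem \ref{thm:main} embeds in $\Homeo_c(\R^2)$ by extending
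each map by the identity. For $d > 2$, we let $g \in G$ act on
$\R^2 \times \R^{d-2}$ by
\[
(P, Q) \mapsto \big( r \, g(P/r), \, Q \big), \qquad r = 1 - \abs{Q},
\]
when $\abs{Q} < 1$, and by the identity when $\abs{Q} \ge 1$. This map is
continuous, since it moves $(P,Q)$ by at most $2r$ when $\abs{Q}<1$, and we obtain
an embedding of $G$ in $\Homeo_c(\R^d)$. After conjugating by a similarity, we can
arrange that $G$ has compact support in any given open ball.

Choose $t \in \Homeo_c(\R^d)$ agreeing with $x \mapsto x/2$ on the unit ball, and
let $U$ be an open ball contained in $\{1/2 < \abs{x} < 1\}$. The sets $t^j(U)$
for $j \ge 0$ are pairwise disjoint and shrink to a point. A small similar copy of
this configuration provides a homeomorphism $s$ with compact support in $U$ and an
open ball $V \subset U$ such that the sets $s^j(V)$ for $j \ge 0$ are pairwise
disjoint and shrink to a point of $U$. Place the support of $G$ in $V$. For
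$g \in G$, let $\hat g$ be the map that equals $s^j g s^{-j}$ on $s^j(V)$ for each
$j \ge 0$ and is the identity elsewhere. Then $\hat g$ is a homeomorphism
supported in $U$, and $\hat g = g \cdot s \hat g s^{-1}$. In other words,
$g = [\hat g, s]$.

Let $\Gamma$ be the torsion-free group generated by $\hat a$, $\hat b$, $s$, and
$t$. Any finite-index subgroup of $\Gamma$ contains a normal subgroup $K$ of
finite index in $\Gamma$, and $t^k \in K$ for some $k \ge 1$. The element
$t^k s t^{-k}$ is supported in $t^k(U)$, so it commutes with $\hat a$ and
$\hat b$. It has the same image as $s$ in $\Gamma / K$. Hence $a = [\hat a, s]$
and $b = [\hat b, s]$ both lie in $K$. Every finite-index subgroup of $\Gamma$
therefore contains $G$, and so it does not have the unique product property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BengiWise}
Naomi Bengi and Daniel T. Wise, \emph{Residually finite groups that do not
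virtually have the unique product property}, preprint (2026), arXiv:2602.11819.

\bibitem{Bowditch}
Brian H. Bowditch, \emph{A variation on the unique product property}, J. London
Math. Soc. (2) \textbf{62} (2000), no.~3, 813--826.

\bibitem{CalegariFreedman}
Danny Calegari and Michael H. Freedman, \emph{Distortion in transformation
groups}, with an appendix by Yves de Cornulier, Geom. Topol. \textbf{10} (2006),
267--293.

\bibitem{CalegariRolfsen}
Danny Calegari and Dale Rolfsen, \emph{Groups of PL homeomorphisms of cubes},
Ann. Fac. Sci. Toulouse Math. (6) \textbf{24} (2015), no.~5, 1261--1292.

\bibitem{ConstantinKolev}
Adrian Constantin and Boris Kolev, \emph{The theorem of Ker\'ekj\'art\'o on
periodic homeomorphisms of the disc and the sphere}, Enseign. Math. (2)
\textbf{40} (1994), 193--204.

\bibitem{Dietrich}
Heiko Dietrich, Melissa Lee, Andr\'e Nies, and Marc Vinyals, \emph{On the trivial
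units property and the unique product property}, preprint (2026),
arXiv:2603.22640.

\bibitem{Gardam}
Giles Gardam, \emph{A counterexample to the unit conjecture for group rings},
Ann. of Math. (2) \textbf{194} (2021), no.~3, 967--979.

\bibitem{Hyde}
James Hyde, \emph{The group of boundary fixing homeomorphisms of the disc is not
left-orderable}, Ann. of Math. (2) \textbf{190} (2019), no.~2, 657--661.

\bibitem{KionkeRaimbault}
Steffen Kionke and Jean Raimbault, \emph{On geometric aspects of diffuse groups},
with an appendix by Nathan Dunfield, Doc. Math. \textbf{21} (2016), 873--915.

\bibitem{LeeMiasnikov}
Winston Lee and Alexei Miasnikov, \emph{Exotic torsion-free hyperbolic groups
from a new model of random groups I: Kaplansky's conjectures, non-soficity and
non-residual finiteness}, preprint (2026), arXiv:2612.02155.

\bibitem{LevineLewallen}
Adam Simon Levine and Sam Lewallen, \emph{Strong L-spaces and
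left-orderability}, Math. Res. Lett. \textbf{19} (2012), no.~6, 1237--1244.

\bibitem{Mather}
John N. Mather, \emph{The vanishing of the homology of certain groups of
homeomorphisms}, Topology \textbf{10} (1971), 297--298.

\bibitem{Navas}
Andr\'es Navas, \emph{Group actions on 1-manifolds: a list of very concrete open
questions}, Proceedings of the International Congress of Mathematicians (Rio de
Janeiro, 2018), arXiv:1712.06462.

\bibitem{Neumann}
B. H. Neumann and Hanna Neumann, \emph{Embedding theorems for groups}, J. London
Math. Soc. \textbf{34} (1959), 465--479.

\bibitem{Newman}
M. H. A. Newman, \emph{A theorem on periodic transformations of spaces}, Quart.
J. Math. Oxford Ser. \textbf{2} (1931), 1--8.

\bibitem{Promislow}
S. David Promislow, \emph{A simple example of a torsion-free, non unique product
group}, Bull. London Math. Soc. \textbf{20} (1988), no.~4, 302--304.

\bibitem{RipsSegev}
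Eliyahu Rips and Yoav Segev, \emph{Torsion-free group without unique product
property}, J. Algebra \textbf{108} (1987), no.~1, 116--126.

\bibitem{Steenbock}
Markus Steenbock, \emph{Rips--Segev torsion-free groups without the unique
product property}, J. Algebra \textbf{438} (2015), 337--378.

\bibitem{Thurston}
William P. Thurston, \emph{A generalization of the Reeb stability theorem},
Topology \textbf{13} (1974), 347--352.

\bibitem{Triestino}
Michele Triestino, \emph{On James Hyde's example of non-orderable subgroup of
$\mathrm{Homeo}(D,\partial D)$}, Enseign. Math. \textbf{66} (2020), 409--418.

\end{thebibliography}

\end{document}
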